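# Exact minimax rates for learning a density evolution from snapshots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $N$ noisy samples of a process at each of $m$ times, $n=mN$ samples in total. The law of the process has bounded relative entropy with respect to Brownian motion on the torus. Yao, Nitanda, Chen and Yang proved that the entropy-regularized nonparametric maximum likelihood estimator (E-NPMLE) recovers the flow of observed densities at a Hellinger rate which is at best $n^{-1/4}$, up to logarithms. They conjectured that this rate is optimal.

We disprove the conjecture. The minimax rate is $n^{-1/3}+m^{-1}$, with no logarithmic factor, and the same estimator attains it with a smaller penalty. We also determine the minimax rate at the observation times for all $(m,N)$. Finally, we determine the minimax rates for the observed flow and for the latent flow uniformly in the noise level, including zero noise. All upper and lower bounds match up to constants.

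## 1. Setting and results

### 1.1 The model

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ with its uniform probability measure $dx$. We identify absolutely continuous measures with their densities. Let $K_h$ be the law $N(0,h^2I)$ modulo $2\pi$, with $K_0=\delta_0$, and write $K_h\mu$ for convolution.

Let $W$ be the law on $C([0,1];\mathbb T^d)$ of Brownian motion with generator $\frac\tau2\Delta$ and uniform initial point. For a path law $R$ with time marginals $R_t$, and for $E>0$, put
$$\mathcal E(R)=\mathrm{KL}(R\,\|\,W),\qquad \mathcal R_E=\{R:\mathcal E(R)\le E\}.$$

Fix times $0\le t_1<\dots<t_m\le 1$, and set $t_{m+1}=1$ and $w_j=t_{j+1}-t_j$. For an unknown $R^*\in\mathcal R_E$ we observe independent variables
$$X_{ij}\sim p^*_{t_j}\quad(i\le N,\ j\le m),\qquad p_t^*=K_\sigma R^*_t .$$
The upper bounds assume that $t_1\le A/m$ and $w_j\le A/m$ for all $j$. The condition on $t_1$ is needed only for losses integrated over $[0,1]$.

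Write $\mathbb P_ng=\sum_j\frac{w_j}{N}\sum_i g_{t_j}(X_{ij})$. For $h,\lambda>0$ the estimator is
$$\hat R=\arg\min_R\ \big\{-\mathbb P_n\log K_hR+\lambda\,\mathcal E(R)\big\}.\tag{1}$$
It exists and is unique: the first term is bounded, convex and weakly continuous, and $\mathcal E$ is strictly convex with compact sublevel sets. This is the minimum-entropy estimator of [LZKS] in the form given in [CZHS]. For $h=\sigma$ it is the E-NPMLE [YNCY, Proposition 2], with a factor $\tau$ absorbed into $\lambda$.

With $d_H(p,q)=\|\sqrt p-\sqrt q\|_2$, the two losses are
$$L_m(p,q)=\sum_jw_j\,d_H^2(p_{t_j},q_{t_j}),\qquad L(p,q)=\int_0^1d_H^2(p_t,q_t)\,dt .$$

Throughout, $0\le\sigma\le\bar\sigma$ for a fixed $\bar\sigma\ge1$, and $\operatorname{Log}x=\log(e+x)$. Constants $c,C$ depend only on $d,\tau,A,E,\bar\sigma$. Constants $c_\sigma,C_\sigma$ may also depend on $\sigma$.

### 1.2 Previous results

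To my knowledge, the best previous bounds are Theorems 1 and 3 of Yao, Nitanda, Chen and Yang [YNCY], whose entropy estimate is also proved on the torus. They take $\sigma>0$ fixed, $h=\sigma$, $\mathcal E(R^*)$ bounded above and away from zero, and $\lambda\asymp\delta^2$, where
$$\delta^2=\min\{N^{-1},\,N^{-2/3}m^{-1/3}\}\,(\log\max\{m,N\})^{d+1}.$$
They show that $L_m\lesssim\delta^2$ and $L\lesssim\delta^2+m^{-1}$ with high probability. For given $n$, the second bound is best at $m\asymp N$, where it is $n^{-1/2}$ up to logarithms. Their Remark 5 conjectures that this is optimal. The same bound is used in [GCG].

For $\sigma=0$, Lavenant, Zhang, Kim and Schiebinger [LZKS] prove consistency without a rate. Sharp Hellinger rates for a single Gaussian mixture on Euclidean space are studied in [CW, HM, WL]; these involve no time variable. Stability of many-marginal Schrödinger bridges [YKS] and Wasserstein forecasting rates [K] concern different problems.

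### 1.3 New results

Define
$$\psi=\begin{cases}n^{-2/3},&N\le m^2,\\[2pt] N^{-1}\operatorname{Log}^{d/2}(N/m^2),&N>m^2.\end{cases}$$

**Theorem 1 (fixed noise level).** Let $\sigma>0$ and $m,N\ge1$.

(a) Take $h=\sigma$ and any $\lambda\ge\psi$. For all $R^*\in\mathcal R_E$ and $y\ge1$, with probability at least $1-e^{-yn\lambda}$,
$$L_m(K_\sigma\hat R,p^*)\le C_\sigma y\lambda,\qquad L(K_\sigma\hat R,p^*)\le C_\sigma y(\lambda+m^{-2}).$$
In particular, $\lambda=\psi$ gives $\mathbb EL_m\le C_\sigma\psi$ and $\mathbb EL\le C_\sigma(n^{-2/3}+m^{-2})$.

(b) For $t_j=(j-1)/m$, every estimator $\tilde p$ satisfies $\sup_{R^*\in\mathcal R_E}\mathbb EL_m(\tilde p,p^*)\ge c\,\psi$.

The constants in the next theorem do not depend on $\sigma$. Put
$$h_*=\max\{n^{-1/(d+4)},m^{-1/2}\},\qquad h=\max\{\sigma,h_*\},$$
$$\Phi=(nh^{d+1})^{-2/3}+(mh)^{-2},\qquad \Lambda=\frac1m+n^{-2/(d+4)}+\frac{\sigma^2}{\operatorname{Log}(n\sigma^{d+4})}.$$

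**Theorem 2 (all noise levels).** Let $0\le\sigma\le\bar\sigma$ and $m,N\ge1$.

(a) Use this $h$ in (1), with $\lambda=(n\sigma^{d+1})^{-2/3}$ if $\sigma\ge h_*$ and $\lambda=h_*^2$ otherwise. For all $R^*\in\mathcal R_E$,
$$\mathbb EL(K_h\hat R,p^*)\le C\Phi,\qquad \mathbb EL(\hat R,R^*)\le C\Lambda .$$

(b) For every choice of $m$ observation times and all estimators $\tilde p,\tilde\rho$,
$$\sup_{R^*\in\mathcal R_E}\mathbb EL(\tilde p,p^*)\ge c\,\Phi,\qquad \sup_{R^*\in\mathcal R_E}\mathbb EL(\tilde\rho,R^*)\ge c\,\Lambda .$$

The table compares squared Hellinger risks. The noise level is fixed and positive except in the last row.

| Target | Previous bound | Minimax risk, attained by (1) |
|---|---|---|
| $p^*$ at the $t_j$, $m\ge N$ | $N^{-2/3}m^{-1/3}\log^{d+1}m$ | $N^{-2/3}m^{-2/3}$ |
| $p^*$ at the $t_j$, $\sqrt N\le m<N$ | $N^{-1}\log^{d+1}N$ | $N^{-2/3}m^{-2/3}$ |
| $p^*$ at the $t_j$, $m<\sqrt N$ | $N^{-1}\log^{d+1}N$ | $N^{-1}\operatorname{Log}^{d/2}(N/m^2)$ |
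| $p^*_t$, $t\in[0,1]$ | $\delta^2+m^{-1}$ | $n^{-2/3}+m^{-2}$ |
| $R^*_t$, $t\in[0,1]$ | none | $1/\operatorname{Log}n+m^{-1}$ |
| $R^*_t$, $t\in[0,1]$, $\sigma=0$ | consistency | $n^{-2/(d+4)}+m^{-1}$ |

Thus the phase transition is at $m\asymp\sqrt N$ rather than $m\asymp N$. For fixed $\sigma>0$ and a budget of $n$ samples, an equispaced design is rate-optimal for the observed flow exactly when $m\gtrsim n^{1/3}$. This includes $N=1$.

The proof in [YNCY] uses $\frac12$-Hölder continuity in time. Finite entropy in fact gives a full derivative in $L^2$, which explains the exponent $2/3$. A similar transition occurs in functional data analysis [CY]. To remove the logarithms and allow $\sigma\to0$, we write the Gaussian kernel as a positive mixture of countably many fixed densities (Lemma 4). This avoids any lower bound on the densities. Lemmas 3 and 7 handle small noise and deconvolution.

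## 2. Quoted results

**(F1) Finite-entropy Girsanov theorem** [F, L]. If $\mathcal E(R)<\infty$, then under $R$ the canonical process satisfies $dZ_t=b_t\,dt+\sqrt\tau\,dB_t$. Here $B$ is a Brownian motion, $b$ is adapted, and $\mathbb E_R\int_0^1|b_t|^2dt\le2\tau\mathcal E(R)$. On the torus, one applies the Euclidean theorem to the lifted path.

**(F2) Sobolev entropy** [BS]. For every $\eta>0$, the unit ball of $H^1[0,1]$ is covered by at most $e^{C/\eta}$ sup-norm balls of radius $\eta$. Also $\|f\|_\infty\le2\|f\|_{H^1}$.

**(F3) Bracketing inequality** (the independent case of [vdG, Theorem 8.13] and [vH, Proposition A.2]). Let $Y_1,\dots,Y_n$ be independent. For a tuple of functions $g=(g_i)$ put
$$\|g\|_B^2=2\sum_i\mathbb E\big(e^{|g_i(Y_i)|}-1-|g_i(Y_i)|\big).$$
Let $\mathcal G$ be a class with $\sup_{\mathcal G}\|g\|_B^2\le v$. Let $\mathcal N(u)$ be the least number of brackets $[g^-,g^+]$ with $\|g^+-g^-\|_B\le u$ that cover $\mathcal G$. There is a universal $C_0$ such that, if
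$$C_0\Big(\sqrt v+\int_0^{\sqrt v}\sqrt{\log\mathcal N(u)}\,du\Big)\le\alpha\le v,$$
then
$$\mathbb P\Big(\sup_{g\in\mathcal G}\sum_i\big(g_i(Y_i)-\mathbb Eg_i(Y_i)\big)\ge\alpha\Big)\le C_0e^{-\alpha^2/(C_0v)}.$$
Our suprema are over separable families depending continuously on $R$, so they are measurable.

**(F4) Assouad's lemma** [T, Theorem 2.12]. Consider hypotheses indexed by $\omega\in\{0,1\}^I$, whose data laws have KL divergence at most $1/2$ between neighbouring vertices. Suppose the loss is the square of a pseudometric, and the loss between any two hypotheses is at least $\kappa$ times their Hamming distance. Then the minimax risk is at least $\kappa|I|/16$.

## 3. Consequences of finite entropy

For a flow of densities $p$, let $\mathcal A(p)=\int_0^1\|\partial_t\sqrt{p_t}\|_2^2\,dt$. We set $\mathcal A(p)=\infty$ unless $t\mapsto\sqrt{p_t}$ is absolutely continuous in $L^2$. The first lemma uses the classical current and osmotic velocities of Nelson and Föllmer.

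**Lemma 1.** Let $\mathcal E(R)<\infty$.

(a) There is a process $v$ with $\mathbb E_R\int_0^1|v_t|^2dt\le2\tau\mathcal E(R)$ such that, for smooth $f$, the map $t\mapsto\int f\,dR_t$ is absolutely continuous with derivative $\mathbb E_R[\nabla f(Z_t)\cdot v_t]$.

(b) $\mathcal A(K_hR)\le Ch^{-2}\mathcal E(R)$ for all $h>0$.

(c) $L(R,V*R)\le C\,\mathcal E(R)\int|y|^2\,dV(y)$ for every probability measure $V$ on $\mathbb R^d$.

*Proof.* Since $W$ is reversible, the time reversal of $R$ has the same entropy as $R$. Apply (F1) to both laws. Let $b$ be the forward drift, and let $\bar b_t$ be the drift of the reversed process at time $1-t$. By Itô's formula, for almost every $t$,
$$\frac d{dt}\int f\,dR_t=\mathbb E_R\big[\tfrac\tau2\Delta f(Z_t)+b_t\cdot\nabla f(Z_t)\big]=-\mathbb E_R\big[\tfrac\tau2\Delta f(Z_t)+\bar b_t\cdot\nabla f(Z_t)\big].\tag{2}$$
Averaging the two expressions gives (a) with $v=(b-\bar b)/2$.

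For (b), let $p_t=K_hR_t>0$. By (a) and Cauchy–Schwarz,
$$|\partial_tp_t(x)|^2\le p_t(x)\ \mathbb E_R\Big[\frac{|\nabla K_h|^2}{K_h}(x-Z_t)\,|v_t|^2\Big].$$
Periodization does not increase Fisher information, so $\int|\nabla K_h|^2/K_h\le d/h^2$. Divide by $4p_t(x)$ and integrate.

For (c), the last equality in (2) gives
$$\tau\,\mathbb E_R\Delta f(Z_t)=-\mathbb E_R[(b_t+\bar b_t)\cdot\nabla f(Z_t)].$$
By separability of $C^2$, this holds for all smooth $f$ outside a single null set of times. Take $p=K_\epsilon R_t$ and $f=K_\epsilon\log p$, and let $\mathcal I=\int|\nabla p|^2/p$. Then $\mathbb E_R\Delta f(Z_t)=-\mathcal I$, and Jensen's inequality gives $\mathbb E_R|\nabla f(Z_t)|^2\le\mathcal I$. Hence $\tau^2\mathcal I\le\mathbb E_R|b_t+\bar b_t|^2$.

Now $d_H^2(p,p(\cdot-y))\le|y|^2\mathcal I/4$. By convexity, $d_H^2(p,V*p)\le\frac14\mathcal I\int|y|^2dV$. Since $R_t$ has a density, $p\to R_t$ in $L^1$ as $\epsilon\to0$. Pass to the limit and integrate in $t$. ∎

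**Lemma 2.** $L(p,q)\le CL_m(p,q)+Cm^{-2}\big(1+\mathcal A(p)+\mathcal A(q)\big)$.

*Proof.* Let $g(t)=d_H(p_t,q_t)$, so that $\int\dot g^2\le2\mathcal A(p)+2\mathcal A(q)$. On $[t_j,t_{j+1}]$ we have $g^2\le2g(t_j)^2+2w_j\int_{t_j}^{t_{j+1}}\dot g^2$. Therefore
$$\int_{t_1}^1g^2\le2L_m(p,q)+2(A/m)^2\int_0^1\dot g^2 .$$
If $t_1\le1/2$, comparing $g(t)$ with $g(t+t_1)$ gives $\int_0^{t_1}g^2\le2\int_{t_1}^{1}g^2+2t_1^2\int_0^1\dot g^2$. If $t_1>1/2$, then $m<2A$, and the claim follows from $L\le2$. ∎

When $h>\sigma$, the model in (1) is misspecified. The extra smoothing can be offset by a delay in time.

**Lemma 3.** For $R^*\in\mathcal R_E$ and $h>\sigma$ there is $R^\circ\in\mathcal R_E$ with
$$\sum_jw_j\,\mathrm{KL}(p^*_{t_j}\|K_hR^\circ_{t_j})+\int_0^1\mathrm{KL}(p^*_t\|K_hR^\circ_t)\,dt\le C(h^2+m^{-1}).$$

*Proof.* Let $s=(h^2-\sigma^2)/\tau$. Extend $R^*$ to $[-s,1]$ by running an independent Brownian motion backwards from $Z_0$. Let $F(t)$ be the relative entropy of the restriction to $[-s,t]$ with respect to stationary Brownian motion. Then $F$ is nonnegative and nondecreasing. By reversibility and the chain rule, $F(1)=\mathcal E(R^*)\le E$.

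Let $R^\circ$ be the law of $(Z_{t-s})_{t\in[0,1]}$. Then $\mathcal E(R^\circ)=F(1-s)\le E$.

By the chain rule, $F(t)-F(t-s)$ is the expected relative entropy of the path on $[t-s,t]$, given its past, with respect to Brownian motion started at $Z_{t-s}$. Data processing and joint convexity give
$$F(t)-F(t-s)\ge\mathrm{KL}(R^*_t\,\|\,K_{\sqrt{\tau s}}R^\circ_t)\ge\mathrm{KL}(K_\sigma R^*_t\,\|\,K_hR^\circ_t).$$

Extend $F$ by constants outside $[-s,1]$ and put $u=s+A/m$. For $t\in[t_j,t_{j+1}]$ we have $F(t_j)-F(t_j-s)\le F(t)-F(t-u)$. So the sum and the integral are each at most $\int_{\mathbb R}(F(t)-F(t-u))\,dt\le uE$. ∎

## 4. Bracketing entropy

Taylor expansion of the kernel is the usual route to entropy bounds for Gaussian mixtures [GV]. We need an expansion in which every term is nonnegative.

**Lemma 4 (positive factorization).** Let $0<h\le\bar\sigma$. There are an integer $Q\le Ch^{-d}$, probability densities $q_a$ and smooth functions $\phi_a$ on $\mathbb T^d$, indexed by $a=(i,l)\in\{1,\dots,Q\}\times\mathbb N_0^d$, such that
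$$K_h(x-y)=\sum_a\phi_a(y)^2q_a(x),\qquad \sum_a16^{|a|}\big(\phi_a(y)^2+h^2|\nabla\phi_a(y)|^2\big)\le C .$$
Here $|a|=l_1+\dots+l_d$. These hold for all $y$ and all $x$ outside a fixed null set.

*Proof.* By taking tensor products it suffices to treat $d=1$. Let $\gamma$ be the standard normal density on $\mathbb R$. For $l\ge0$ and $|u|\le1$ define
$$c_l=\frac1{l!}\int_2^\infty x^l\gamma(x)\,dx,\qquad r_l(x)=\mathbf 1_{x>0}\frac{(x+2)^l\gamma(x+2)}{l!\,c_l},\qquad \beta_l(u)=c_l(u+2)^le^{-(u+2)^2/2}.$$
Each $r_l$ is a probability density. For $x>0$, expand the last factor in
$$\gamma(x-u)=\gamma(x+2)\,e^{-(u+2)^2/2}\,e^{(x+2)(u+2)}.$$
For $x<0$, do the same with $(-x,-u)$. This gives
$$\gamma(x-u)=\sum_{\pm}\sum_{l\ge0}\beta_l(\pm u)\,r_l(\pm x)\qquad(x\ne0,\ |u|\le1).\tag{3}$$
Since $x^l/l!\le100^{-l}e^{100x}$, we have $c_l\le C100^{-l}$. Hence, on $[-1,1]$,
$$0<\beta_l\le C(3/100)^l,\qquad |(\sqrt{\beta_l})'|\le(l+3)\sqrt{\beta_l}.\tag{4}$$

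Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)^2=1$. Let $h'=2\pi/\lceil2\pi/\min(h,1)\rceil$, so that $ch\le h'\le\min(h,1)$. For $z\in h'\mathbb Z\cap[0,2\pi)$ put
$$\phi_{z,\pm,l}(y)=\chi\Big(\frac{y-z}{h'}\Big)\,\beta_l\Big(\pm\frac{y-z}h\Big)^{1/2},$$
where $y-z$ is taken in $[-\pi,\pi)$ and the function is zero off the support of the first factor. Let $q_{z,\pm,l}$ be the density of $z\pm hU$ modulo $2\pi$, where $U\sim r_l$. The index $i$ enumerates the pairs $(z,\pm)$.

Rescale (3), periodize it in $x$, multiply by $\chi((y-z)/h')^2$ and sum over $z$. This proves the identity. The bound follows from (4), because $16\cdot3/100<1$ and at most two values of $z$ contribute at each $y$. ∎

For a set $\mathcal P$ of flows, let $\mathcal H(\epsilon,\mathcal P)$ be the logarithm of the least number of brackets $0\le p^-\le p^+$ with $L_m(p^-,p^+)\le\epsilon^2$ that cover $\mathcal P$. The bracketing inequalities are required only at the times $t_j$ with $w_j>0$, and outside a fixed null set of $x$.

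**Lemma 5.** Let $B\ge1$ and $\epsilon,r>0$.

(a) For $0<h\le\bar\sigma$,
$$\mathcal H\big(\epsilon,\{K_hR:\mathcal E(R)\le B\}\big)\le Ch^{-d}\Big(1+\frac{\sqrt B}{h\epsilon}\Big).$$

(b) For $\sigma>0$,
$$\mathcal H\big(\epsilon,\{K_\sigma R:\mathcal E(R)\le B,\ L_m(K_\sigma R,p^*)\le r^2\}\big)\le C_\sigma\,m\operatorname{Log}^{d/2}\Big(\frac{\sqrt B}{m\epsilon}\Big)\operatorname{Log}\frac r\epsilon .$$

*Proof of (a).* Put $\theta_a(t)=(\int\phi_a^2\,dR_t)^{1/2}$, so that $K_hR_t=\sum_a\theta_a(t)^2q_a$. Lemma 1(a) with $f=\phi_a^2$ and Cauchy–Schwarz give
$$\dot\theta_a(t)^2\le\mathbb E_R\big[|\nabla\phi_a(Z_t)|^2|v_t|^2\big].$$
To handle zeros of $\theta_a$, apply the argument to $(\theta_a^2+\eta)^{1/2}$ and let $\eta\to0$. By Lemma 4,
$$\sum_a16^{|a|}\|\theta_a\|_{H^1}^2\le CBh^{-2}.\tag{5}$$

Let $\eta_a=\epsilon2^{-|a|}Q^{-1/2}$, so that $\sum_a\eta_a^2\le C\epsilon^2$. Let $k_a=\lfloor\|\theta_a\|_{H^1}/\eta_a\rfloor$. By (5) and Cauchy–Schwarz,
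$$\sum_a(1+|a|)k_a\le\frac{\sqrt Q}\epsilon\Big(\sum_a(1+|a|)^24^{-|a|}\Big)^{1/2}\frac{C\sqrt B}h\le S:=\frac{CQ\sqrt B}{h\epsilon}.$$
The number of nonnegative integer sequences satisfying this bound is at most
$$\sum_{(k_a)}e^{S-\sum_a(1+|a|)k_a}=e^S\prod_a(1-e^{-1-|a|})^{-1}\le e^{S+CQ}.$$

Fix such a sequence. We approximate each $\theta_a$ within $2\eta_a$ in sup norm by a centre $\vartheta_a$. If $k_a=0$, take $\vartheta_a=0$. If $k_a\ge1$, then $\|\theta_a\|_{H^1}\le2k_a\eta_a$, so by (F2) a set of $e^{Ck_a}$ centres suffices. In total there are at most $e^{C(S+Q)}$ families $(\vartheta_a)$.

Each family defines a bracket
$$p^\pm_t=\sum_a(\vartheta_a(t)\pm2\eta_a)_+^2\,q_a .$$
These brackets cover the class because $q_a\ge0$. The triangle inequality in $\ell^2$ with weights $q_a(x)$ gives
$$\Big(\sqrt{p_t^+(x)}-\sqrt{p_t^-(x)}\Big)^2\le16\sum_a\eta_a^2q_a(x).$$
Thus $L_m(p^-,p^+)\le C\epsilon^2$. Rescaling $\epsilon$ proves (a).

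*Proof of (b).* All densities in the class, and $p^*$, lie between $c_\sigma$ and $C_\sigma$. Use the orthonormal basis $e_k(x)=\cos(k\cdot x)+\sin(k\cdot x)$, $k\in\mathbb Z^d$. It satisfies $K_\sigma e_k=\gamma_k^4e_k$ with $\gamma_k=e^{-\sigma^2|k|^2/8}$. We split the frequencies at
$$M=\Big\lceil\sigma^{-1}\big(8\operatorname{Log}(\sqrt B/(m\epsilon))\big)^{1/2}\Big\rceil .$$

*High frequencies.* By Lemma 1(a), the $k$-th coefficient of $K_\sigma R_t$ has $H^1[0,1]$ norm at most $C\sqrt B(1+|k|)\gamma_k^4\le C_\sigma\sqrt B\gamma_k^3$. For $|k|_\infty>M$, use (F2) to approximate it within $\epsilon\gamma_k$. The total sup-norm error is at most $C_\sigma\epsilon$. The logarithm of the number of choices is at most
$$C_\sigma\frac{\sqrt B}\epsilon\sum_{|k|_\infty>M}\gamma_k^2\le C_\sigma\frac{\sqrt B}\epsilon e^{-\sigma^2M^2/8}\le C_\sigma m .$$

*Low frequencies.* Let $G$ be the uniform grid with $\lceil2\pi dM\rceil$ points on each axis. A trigonometric polynomial $u$ with frequencies $|k|_\infty\le M$ satisfies $\sum_{z\in G}u(z)^2=|G|\,\|u\|_2^2$. Bernstein's inequality $\|\partial_iu\|_\infty\le M\|u\|_\infty$ gives $\|u\|_\infty\le2\max_G|u|$.

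Let $u_j$ be the low-frequency part of $K_\sigma R_{t_j}-p^*_{t_j}$. Then $\sum_jw_j\|u_j\|_2^2\le C_\sigma r^2$. So the vector $(\sqrt{mw_j}\,u_j(z))_{j,z}$ lies in the Euclidean ball of radius $C_\sigma r\sqrt{m|G|}$ in $\mathbb R^{m|G|}$. By volume comparison, this ball is covered by $\exp(C_\sigma m|G|\operatorname{Log}(r/\epsilon))$ cubes of side $\epsilon$.

The two coverings partition the class into cells, whose number obeys the claimed bound. At time $t_j$, two flows in one cell differ in sup norm by at most $\epsilon_j=C_\sigma\epsilon(1+(mw_j)^{-1/2})$. Pick a flow $p$ in each cell and use the bracket $(p_{t_j}\pm\epsilon_j)_+$. Since $p\ge c_\sigma$, its $L_m$ size is at most $C_\sigma\sum_jw_j\epsilon_j^2\le C_\sigma\epsilon^2$. Rescale $\epsilon$. ∎

## 5. An oracle inequality

Fix $0<h\le\bar\sigma$ and $\lambda>0$, and let
$$T(R)=L_m(K_hR,p^*)+\lambda\mathcal E(R).$$
For $r^2\ge\lambda$, apply Lemma 5 with $B=r^2/\lambda$ and substitute $\epsilon=ru$. This gives
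$$\int_0^r\sqrt{\mathcal H\big(\epsilon,\{K_hR:T(R)\le r^2\}\big)}\,d\epsilon\le r\sqrt D,\tag{6}$$
where $D\ge1$ may be taken to be either of
$$D_1=Ch^{-d}\big(1+h^{-1}\lambda^{-1/2}\big),\qquad D_2=C_\sigma m\operatorname{Log}^{d/2}\frac1{m^2\lambda}.$$
The choice $D_2$ requires $h=\sigma$, and its derivation uses $\operatorname{Log}(xy)\le2\operatorname{Log}x\operatorname{Log}y$.

**Proposition 6.** Fix $R^\circ$ of finite entropy and put $U=\lambda\mathcal E(R^\circ)+\mathbb P_n\log(p^*/K_hR^\circ)$. For $x\ge\lambda+CD/n$,
$$\mathbb P\big(T(\hat R)>16U+x\big)\le Ce^{-cnx}.$$
Consequently,
$$\mathbb E\,T(\hat R)\le16\lambda\mathcal E(R^\circ)+16\sum_jw_j\mathrm{KL}(p^*_{t_j}\|K_hR^\circ_{t_j})+C(\lambda+D/n).$$

*Proof.* We use van de Geer's averaged likelihood ratio [vdG], as [YNCY] also does. For a nonnegative flow $p$, set $\bar p=(p+p^*)/2$ and $g_p=\frac12\log(\bar p/p^*)$ on $\{p^*>0\}$. Write $Pg=\mathbb E\,\mathbb P_ng$ for nonrandom $g$.

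For probability densities, $\frac1{16}d_H^2(p,p^*)\le d_H^2(\bar p,p^*)\le\frac12d_H^2(p,p^*)$. Also $g_p\ge-\frac12\log2$, so $e^{|g_p|}-1\le\sqrt2\,|e^{g_p}-1|$. Hence
$$Pg_p\le P(e^{g_p}-1)=-\tfrac12L_m(\bar p,p^*)\le-\tfrac1{32}L_m(p,p^*),\tag{7}$$
$$P(e^{|g_p|}-1)^2\le2L_m(\bar p,p^*)\le L_m(p,p^*).\tag{8}$$
For a bracket $p^-\le p^+$ we have $\sqrt{p^++p^*}-\sqrt{p^-+p^*}\le\sqrt{p^+}-\sqrt{p^-}$, and therefore
$$P\big(e^{g_{p^+}-g_{p^-}}-1\big)^2\le L_m(p^-,p^+).\tag{9}$$

Let $\nu=n/A$. Then $\nu\mathbb P_ng=\sum_{i,j}(mw_j/A)\,g_{t_j}(X_{ij})$, with coefficients in $[0,1]$. The function $e^u-1-u$ is convex and vanishes at zero, and $2(e^u-1-u)\le(e^u-1)^2$ for $u\ge0$. So the tuple of summands satisfies $\|\cdot\|_B^2\le\nu P(e^{|g|}-1)^2$.

Let $r^2\ge\lambda+CD/n$. By (6), (8) and (9), we may apply (F3) with $v=\nu r^2$ and $\alpha=v/128$:
$$\mathbb P\Big(\sup_{T(R)\le r^2}(\mathbb P_n-P)g_{K_hR}\ge r^2/128\Big)\le C_0e^{-cnr^2}.$$
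Take a union bound over $r^2=2^kx$, $k\ge0$. Outside an event of probability $Ce^{-cnx}$, every $R$ of finite entropy satisfies
$$(\mathbb P_n-P)g_{K_hR}\le\frac{x+2T(R)}{128}.\tag{10}$$

By concavity of the logarithm, $g_p\ge\frac14\log(p/p^*)$. Comparing $\hat R$ with $R^\circ$ in (1) then gives $\mathbb P_ng_{K_h\hat R}\ge\frac14(\lambda\mathcal E(\hat R)-U)$. Together with (7) and (10),
$$\frac{T(\hat R)}{32}-\frac U4\le\frac{x}{128}+\frac{T(\hat R)}{64}.$$
So $T(\hat R)\le16U+x/2$. The bound in expectation follows by integrating the tail of $T(\hat R)-16U$. ∎

If (1) is solved only to accuracy $\varepsilon$, the proof holds with $U+\varepsilon$ in place of $U$. Accuracy $O(\lambda)$ therefore suffices for all our upper bounds.

## 6. Upper bounds

### Proof of Theorem 1(a)

If $N\le m^2$, then $\lambda\ge n^{-2/3}$ and $D_1/n\le C_\sigma\psi$. If $N>m^2$, then $\lambda\ge1/N$ and $D_2/n\le C_\sigma\psi$.

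Apply Proposition 6 with $R^\circ=R^*$, so that $U\le\lambda E$, and with $x=C_\sigma y\lambda$. Since $n\lambda\ge n\psi\ge1$, a large enough $C_\sigma$ gives $T(\hat R)\le C_\sigma y\lambda$ with probability at least $1-e^{-yn\lambda}$. This bounds $L_m$ and gives $\mathcal E(\hat R)\le C_\sigma y$. The bound on $L$ follows from Lemmas 1(b) and 2.

For the expectations, integrate in $y$ and use $\psi\le Cn^{-2/3}$. ∎

### A deconvolution inequality

For a function $f$ on $\mathbb R^d$, write $f_\ell=\ell^{-d}f(\cdot/\ell)$.

**Lemma 7.** There is a probability density $V$ on $\mathbb R^d$ with finite second moment such that, for all $\ell,\sigma>0$ and all probability measures $\mu,\mu'$ on $\mathbb T^d$,
$$d_H^2(V_\ell*\mu,V_\ell*\mu')\le Ce^{2\sigma^2/\ell^2}\,d_H^2(K_\sigma\mu,K_\sigma\mu').$$
Here $C$ depends only on $d$.

*Proof.* Let $V^0$ be a Schwartz probability density whose Fourier transform is supported in the unit ball. A normalized square of a band-limited Schwartz function will do. Let $\varpi$ be the probability density proportional to $(1+|x|)^{-d-3}$, and put $V=V^0*\varpi$.

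Write $[f]=\int|f(y)|(1+|y|)^{d+3}dy$. The ratio $\varpi(x-y)/\varpi(x)$ lies between $(1+|y|)^{-d-3}$ and $(1+|y|)^{d+3}$. Hence
$$V\ge c\,\varpi,\qquad |f|*\varpi\le[f]\,\varpi .$$

Let $s=\sigma^2/\ell^2$, and let $\Gamma$ be the $N(0,sI)$ density. Define $G^0$ by $\widehat{G^0}(\xi)=\widehat{V^0}(\xi)e^{s|\xi|^2/2}$, and put $G=G^0*\varpi$. Then $G*\Gamma=V$. Cauchy–Schwarz and Plancherel's theorem give
$$[G^0]\le C\|\widehat{G^0}\|_{H^{2d+3}}\le C(1+s)^{2d+3}e^{s/2}.$$
Also $[\Gamma]\le C(1+s)^{d+3}$. It follows that
$$\|G\|_1\le Ce^s,\qquad |G|*\Gamma\le[G^0][\Gamma]\,\varpi\le Ce^sV.$$

Put $p=K_\sigma\mu$ and $u=V_\ell*\mu=G_\ell*p$, and define $p',u'$ likewise. By Cauchy–Schwarz,
$$(u-u')^2\le\big(|G_\ell|*(\sqrt p-\sqrt{p'})^2\big)\cdot\big(2|G_\ell|*(p+p')\big).$$
The second factor is at most $Ce^s(u+u')$. Now use $(\sqrt u-\sqrt{u'})^2\le(u-u')^2/(u+u')$ and integrate. ∎

### Proof of Theorem 2(a)

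Put $S=nh^{d+4}\ge1$ and $\lambda_0=(nh^{d+1})^{-2/3}=h^2S^{-2/3}$. Then $\lambda_0\le\lambda\le h^2$, so
$$D_1/n\le C(h\lambda_0^{3/2}+\lambda_0)\le C\lambda .$$
If $\sigma\ge h_*$, take $R^\circ=R^*$. Otherwise take $R^\circ$ from Lemma 3, noting that $h^2+m^{-1}\le2\lambda$. In both cases Proposition 6 gives
$$\mathbb EL_m(K_h\hat R,p^*)\le C\lambda,\qquad \mathbb E\,\mathcal E(\hat R)\le C.\tag{11}$$

*The observed flow.* Since $d_H^2\le\mathrm{KL}$, both $L_m(K_hR^\circ,p^*)$ and $L(K_hR^\circ,p^*)$ are at most $C\lambda$. Apply Lemmas 1(b) and 2 to the pair $K_h\hat R$, $K_hR^\circ$. With (11) and the triangle inequality, this gives
$$\mathbb EL(K_h\hat R,p^*)\le C\big(\lambda+(mh)^{-2}\big).$$
If $\sigma\ge h_*$, the right side is $C\Phi$. If $\sigma<h_*$, then $S=1$ or $mh^2=1$. Hence $\Phi=h^2(S^{-2/3}+(mh^2)^{-2})$ lies in $[\lambda,2\lambda]$, and the bound is again $C\Phi$.

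*The latent flow when $\sigma<h_*$.* By Lemma 1(c) and (11),
$$\mathbb EL(\hat R,K_h\hat R)+L(p^*,R^*)\le Ch^2 .$$
Together with the bound just proved, this gives $\mathbb EL(\hat R,R^*)\le Ch_*^2\le C\Lambda$.

*The latent flow when $\sigma\ge h_*$.* Here $h=\sigma$. Let $\ell^2=m^{-1}+6\sigma^2/\operatorname{Log}S$, which is at most $6\Lambda$. Lemma 7 with noise level $\ell$ gives
$$d_H(V_\ell*R_t,V_\ell*R_{t'})\le Cd_H(K_\ell R_t,K_\ell R_{t'}).$$
By Lemma 1(b), $\mathcal A(V_\ell*R)\le C\ell^{-2}\mathcal E(R)$. Now apply Lemma 1(c), then Lemma 2, then Lemma 7, using (11):
$$\begin{aligned}\mathbb EL(\hat R,R^*)&\le C\ell^2+3\,\mathbb EL(V_\ell*\hat R,V_\ell*R^*)\\ &\le C\ell^2+Cm^{-2}(1+\ell^{-2})+Ce^{2\sigma^2/\ell^2}\lambda .\end{aligned}$$
The middle term is at most $C/m$. The last term is at most $C(e+S)^{1/3}\sigma^2S^{-2/3}\le C\sigma^2/\operatorname{Log}S$. So the sum is at most $C\Lambda$. ∎

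## 7. Lower bounds

**Lemma 8.** Let $u_t(x)$ be smooth in $(t,x)$, with $\int u_t=0$ and $|u|\le1/2$. There is a path law $R$ with $R_t=1+u_t$ and
$$\mathcal E(R)\le\|u_0\|_2^2+C\int_0^1\big(\|\nabla u_t\|_2^2+\|\nabla\Delta^{-1}\partial_tu_t\|_2^2\big)\,dt .$$

*Proof.* Let $\rho=1+u$ and $b=(\frac\tau2\nabla u-\nabla\Delta^{-1}\partial_tu)/\rho$. Then $b$ is smooth and $\partial_t\rho=\frac\tau2\Delta\rho-\operatorname{div}(b\rho)$. So the diffusion with drift $b$ started from $\rho_0$ has marginals $\rho_t$. By Girsanov's theorem its entropy is $\int\rho_0\log\rho_0+\frac1{2\tau}\iint|b|^2\rho$, which gives the bound. ∎

All densities below take values in $[1/2,3/2]$. For such densities,
$$d_H^2(p,q)\ge\tfrac16\|p-q\|_2^2,\qquad \mathrm{KL}(p\|q)\le2\|p-q\|_2^2 .$$
Fix $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1/4,3/4]$. Let $c_0>0$ denote a sufficiently small constant.

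### Proof of Theorem 1(b)

Take integers $1\le s\le m$ and $M\ge1$, and let $J=\lfloor m/s\rfloor\ge m/(2s)$. For $0\le i<J$ put $\zeta_i(t)=\zeta((mt+\frac12)/s-i)$. These functions have disjoint supports. Each is nonzero at no more than $s$ observation times, and equals one at no fewer than $s/3$ of them.

For $\omega_{ik}\in\{0,1\}$ define
$$u^\omega_t=a\sum_{i<J}\ \sum_{0<|k|_\infty\le M}\omega_{ik}\,\zeta_i(t)\,e^{\sigma^2|k|^2/2}e_k,\qquad a=\frac{c_0}{\sqrt{Ns}} .$$
The sup norms of $u^\omega$, $\nabla u^\omega$ and $\partial_tu^\omega$ are at most $Ca(m/s)e^{C_1M^2}$, where $C_1=C_1(d,\bar\sigma)$. Also $\|\nabla\Delta^{-1}f\|_2\le\|f\|_2$ for mean-zero $f$. So for small $c_0$, Lemma 8 yields laws in $\mathcal R_E$, provided that
$$m^2e^{2C_1M^2}\le CNs^3.\tag{12}$$

The observed densities are $1+a\sum_{i,k}\omega_{ik}\zeta_i(t)e_k$. Neighbouring data laws have divergence at most $2Nsa^2=2c_0^2\le1/2$. The loss $L_m$ between two hypotheses is at least $a^2s/(18m)$ times their Hamming distance. There are at least $JM^d$ coordinates, so by (F4) the minimax risk is at least
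$$cM^d/(Ns).$$

If $N\le m^2$, take $M=1$ and $s=\lceil(m^2/N)^{1/3}\rceil$. If $N>m^2$, take $s=1$ and
$$M=\max\big\{1,\ \lfloor(\log(N/m^2)/(2C_1))^{1/2}\rfloor\big\}.$$
In both cases (12) holds and $M^d/(Ns)\ge c\psi$. ∎

### Proof of Theorem 2(b)

Take integers $M,J\ge1$. Let $F(x)=M^{-1}\sum_{|k|<M}(1-|k|/M)e^{\mathrm ikx}$ be the normalized Fejér kernel. For $z\in\{0,\dots,M-1\}^d$ put
$$f_z(x)=\cos(2Mx_1)\prod_{r=1}^dF(x_r-2\pi z_r/M).$$
These functions have three properties.

1. $\sum_z|f_z|\le1$, because the translates of $F$ are nonnegative and sum to one.
2. All their frequencies satisfy $M\le|k|\le CM$.
3. For real coefficients, $2^{-d-1}M^{-d}\sum_z c_z^2\le\|\sum_z c_zf_z\|_2^2\le M^{-d}\sum_z c_z^2$.

For the third property, note that the cosine halves the squared norm. On each axis, the Gram matrix of the translates of $F$ is circulant. Its eigenvalues are $M^{-1}[(1-k/M)^2+(k/M)^2]$ for $0\le k<M$, and they lie in $[\frac1{2M},\frac1M]$.

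Split $[0,1]$ into $2J$ equal intervals. At least $J$ of them contain at most $\lfloor m/J\rfloor$ observation times in their interior. Let $\zeta_1,\dots,\zeta_J$ be copies of $\zeta$ rescaled to $J$ such intervals. Define
$$u_t^\omega=a\sum_{i,z}\omega_{iz}\,\zeta_i(t)f_z,\qquad a=\frac{c_0}{M+J/M}.$$
Then $|u^\omega|\le c_0$. By properties 1 and 2, Lemma 8 gives laws with entropy at most $Ca^2(M^2+J^2/M^2)\le Cc_0^2\le E$.

Neighbouring data laws have divergence at most $2N\lfloor m/J\rfloor a^2M^{-d}e^{-\sigma^2M^2}$. This is at most $1/2$ for small $c_0$, provided that
$$N\lfloor m/J\rfloor\,M^{-d}(M+J/M)^{-2}e^{-\sigma^2M^2}\le C.\tag{13}$$

The loss $L$ between two latent flows is at least $ca^2J^{-1}M^{-d}$ times their Hamming distance. By property 2, the same holds for the observed flows with an extra factor $e^{-C\sigma^2M^2}$. There are $JM^d$ coordinates. Under (13), (F4) therefore gives
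$$\text{latent risk}\ \ge\ \frac{c}{(M+J/M)^2},\qquad \text{observed risk}\ \ge\ \frac{c\,e^{-C\sigma^2M^2}}{(M+J/M)^2}.$$

*The observed flow.* Take $M=\lceil1/h\rceil$, so that $M\asymp1/h$ and $\sigma M\le C$. Recall that $mh^2\ge1$ and $S=nh^{d+4}\ge1$.

- With $J=m+1$, the left side of (13) vanishes and $M+J/M\le Cmh$. The risk is at least $c(mh)^{-2}$.
- With $J=\lceil h^{-2}S^{1/3}\rceil$, we have $M+J/M\asymp h^{-1}S^{1/3}$. The left side of (13) is at most $Cnh^{d+4}/S=C$. The risk is at least $ch^2S^{-2/3}=c(nh^{d+1})^{-2/3}$.

Together these give $c\Phi$.

*The latent flow.* Taking $M=\lceil\sqrt m\rceil$ and $J=m+1$ gives the bound $c/m$. Next take $J=M^2$. Then (13) holds whenever $nM^{-d-4}e^{-\sigma^2M^2}\le1$, and the risk is at least $cM^{-2}$. This condition is met by each of
$$M=\lceil n^{1/(d+4)}\rceil\qquad\text{and, if }\sigma>0,\qquad M=\big\lceil\sigma^{-1}\operatorname{Log}^{1/2}(n\sigma^{d+4})\big\rceil .$$
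These two choices give the other two terms of $\Lambda$. ∎

## 8. Scope

The results concern time marginals on the torus. The tuning parameters depend on $m,N,d,\sigma$ but not on $E$. The constants depend on $d$ and have not been optimized. Theorem 1 is sharp in $(m,N)$ for each fixed $\sigma$, while Theorem 2 is sharp jointly in $(m,N,\sigma)$. We do not address the iteration complexity of the algorithm in [YNCY].

## References

- [BS] M. Birman and M. Solomjak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. *Mat. Sb.* 73 (1967).
- [CW] J. Chen and Y. Wu. Sharp regret-Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.
- [CY] T. Cai and M. Yuan. Optimal estimation of the mean function based on discretely sampled functional data: phase transition. *Ann. Statist.* 39 (2011).
- [CZHS] L. Chizat, S. Zhang, M. Heitz and G. Schiebinger. Trajectory inference via mean-field Langevin in path space. *NeurIPS* 35 (2022).
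- [F] H. Föllmer. An entropy approach to the time reversal of diffusion processes. In *Stochastic Differential Systems*, Springer, 1985.
- [GCG] A. Gu, E. Chien and K. Greenewald. Private continuous-time synthetic trajectory generation via mean-field Langevin dynamics. arXiv:2506.12203.
- [GV] S. Ghosal and A. van der Vaart. Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* 29 (2001).
- [HM] S. Hundrieser and T. Manole. Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.
- [K] M. Kim. A temporal-spatial minimax rate for smoothly-varying distributions in Wasserstein space. arXiv:2606.07325.
- [L] C. Léonard. Girsanov theory under a finite entropy condition. *Séminaire de Probabilités XLIV* (2012).
- [LZKS] H. Lavenant, S. Zhang, Y.-H. Kim and G. Schiebinger. Toward a mathematical theory of trajectory inference. *Ann. Appl. Probab.* 34 (2024).
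- [T] A. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
- [vdG] S. van de Geer. *Empirical Processes in M-Estimation.* Cambridge University Press, 2000.
- [vH] R. van Handel. On the minimal penalty for Markov order estimation. *Probab. Theory Related Fields* 150 (2011).
- [WL] X. Wang and Z. Li. Sharp Hellinger risk of the multivariate Gaussian NPMLE. arXiv:2611.31728.
- [YKS] R. Yao, Y.-H. Kim and G. Schiebinger. Quantitative stability of many-marginal Schrödinger bridge. arXiv:2604.15191.
- [YNCY] R. Yao, A. Nitanda, X. Chen and Y. Yang. Learning density evolution from snapshot data. arXiv:2502.17738.
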